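\documentclass[11pt]{article}

\usepackage[UKenglish]{babel}
\usepackage[a4paper,margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumitem}
\usepackage{xspace}
\usepackage{tikz}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newtheorem{observation}{Observation}
\newtheorem{definition}{Definition}
\newtheorem{datastructure}{Data Structure}

\newcommand{\core}[2]{\mathcal{E}[#1,#2]}
\newcommand{\nex}{\textnormal{\texttt{next}}}
\newcommand{\seg}[2]{\overline{#1\,#2}}
\newcommand{\lin}[2]{\overrightarrow{#1\,#2}}
\newcommand{\realRAM}{\textnormal{\texttt{realRAM}}\xspace}
\newcommand{\contArt}{\textnormal{\textsc{Contiguous Art Gallery}}\xspace}
\newcommand{\mysubpara}[1]{\par\vspace{0.3\baselineskip}\noindent\textsf{\textbf{#1}}\hspace{0.5em}}

\title{A Short Proof that the Contiguous Art Gallery Problem\\ is in $\Theta(n\log n)$}
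\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The \contArt problem asks to cover the boundary of a simple $n$-gon with as few chains as possible, each entirely visible from one point of the polygon. De Berg, Conradi, van der Hoog and Rotenberg showed that its complexity in the \realRAM is $\Theta(n\log n)$. We give a much shorter proof. One walk around the boundary finds all maximal guardable chains, and one balanced composition of functions then yields an optimal cover. The algorithm uses linear space and needs no general position assumption. Its only tools are shortest path queries and binary search on convex polygons. The lower bound follows from a direct reduction to Ben-Or's theorem.
\end{abstract}

\section{Introduction}

How many guards are needed to see all of a simple polygon $P$? This is the \textsc{Art Gallery} problem. It is NP-hard~\cite{LeeLin} and even $\exists\mathbb{R}$-complete~\cite{AAM}, and it stays so if only the boundary $\partial P$ has to be seen~\cite{Stade}.

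\mysubpara{\contArt.}
Shermer asked what happens when every guard is responsible for a single connected piece of $\partial P$. Let $P$ have $n$ vertices, let $k$ be the optimal number of guards, and let $\nex(u)$ be the end of the longest piece that starts at $u\in\partial P$ and is seen by one guard. Three independent works, merged in~\cite{Merged}, solved the problem in polynomial time.
\begin{itemize}[noitemsep]
\item Merrild, Rysgaard, Schou and Svenning~\cite{Merrild} iterate $\nex$ until the cover becomes optimal.
\item Biniaz et al.~\cite{Biniaz} iterate $\nex$ from polynomially many starting points.
\item Robson, Spalding-Jamieson and Zheng~\cite{Robson} show that $\nex$ is a piecewise M\"obius function, and compose it with itself symbolically.
\end{itemize}
De Berg, Conradi, van der Hoog and Staals~\cite{Simpler} lowered the running time to $O(kn^2\log^2 n)$. De Berg, Conradi, van der Hoog and Rotenberg~\cite{Source} then settled the problem with an $O(n\log n)$-time, linear-space algorithm and a matching lower bound. To our knowledge theirs is the only earlier proof of this result.

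\mysubpara{Contribution.}
We reprove both bounds of~\cite{Source} (Theorems~\ref{thm:upper} and~\ref{thm:lower}). The proof in~\cite{Source} develops three families of dominating guards, a set of good starting points, a separate $O(kn\log n)$-time algorithm for the case $k\le3$, and a lazily evaluated tree of functions. It relies on ray shooting, fully dynamic convex hulls and rectangle stabbing. We need none of these.

\mysubpara{Technical contribution.}
The main difficulty is to show that $\nex$ has only $O(n)$ pieces. A new piece begins whenever the reflex vertex that limits the view of the guard, its \emph{pivot}, changes. In~\cite{Source} these changes are counted through a global order on the vertices, whose existence for $k\ge4$ takes a long topological argument. We observe instead that pivots change only on extensions of edges of three fixed shortest path trees, up to one exception for each pair of polygon edges that the algorithm visits (Lemma~\ref{lem:cuts}). So we can afford to subdivide $\partial P$ at all these places, and what remains is elementary convex geometry.

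We keep several ideas from earlier work. Splitting guards by their viewing angle, visibility cores, and the use of the first and last edge of a shortest path come from~\cite{Simpler,Source}. The sliding window and the pivots come from~\cite{Source}, as does the lower-bound idea of aiming edges at a point that may or may not lie in~$P$. Chan, Hershberger and Pratt~\cite{CHP} proved the linear bound on first-in-first-out convex hulls that underlies Data Structure~\ref{ds:queue}; we include a proof. Composing piecewise M\"obius functions to optimise a cyclic greedy procedure goes back to Aggarwal et al.~\cite{Aggarwal}, and was brought to this problem in~\cite{Robson}.

\section{Preliminaries}

The polygon $P$ is a closed set, and $a$ \emph{sees} $b$ if $\seg ab\subseteq P$. \emph{Left} and \emph{right} of a directed line or segment refer to closed half-planes, unless we say \emph{strictly}. The \realRAM performs arithmetic operations and comparisons on real numbers at unit cost, and has no rounding operation.

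\mysubpara{Chains.}
We parametrise $\partial P$ counter-clockwise by $\mathbb{R}$, with period $n$, with the vertices at the integers and linearly along each edge. We identify a parameter with its point. For $u<v$, the interval $[u,v]$ is a \emph{chain}, and $[v,u+n]$ is its \emph{opposite chain}. A \emph{guard} of a chain is a point that sees all of it, and a chain is \emph{guardable} if it has a guard. A guardable chain is \emph{maximal} if no other guardable chain contains it. Put
\[\nex(u)=\max\{v : [u,v]\text{ is guardable}\}.\]
By compactness, limits of guardable chains are guardable. Hence $\nex$ is right-continuous, besides being non-decreasing. Also $\nex(u)\ge u+1$, as a vertex sees both of its edges. Every statement below has a \emph{mirror image}, obtained by reflecting the plane and reversing all chains and paths.

\mysubpara{Problem statement.}
Given $P$, find a smallest set of guardable chains that covers $\partial P$, together with a guard for each.

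\mysubpara{Visibility core.}
Fix a box containing $P$. The \emph{core} $\core uv$ consists of the points of the box that are left of every edge meeting the open chain $(u,v)$. It contains every guard of $[u,v]$. For the converse we use the following form of the usual description of a polygon's kernel.

\begin{lemma}\label{lem:kernel}
Let $\Gamma\subseteq P$ be a closed polygonal curve, not necessarily simple, and let $g$ be left of all its edges. If $g\in\Gamma$, or if $\Gamma$ does not lie on a line, then $g$ sees all of $\Gamma$.
\end{lemma}
\begin{proof}
Join $g$ to each edge of $\Gamma$ by a triangle. None of these triangles is clockwise, so the winding number of $\Gamma$ around a generic point is the number of triangles containing that point. Outside $P$ this number is zero. Hence $g$ sees every edge that is not collinear with it. By hypothesis there is such an edge or $g\in\Gamma$, so $g$ sees some point of $\Gamma$. Finally, $g$ sees a collinear edge as soon as it sees one of its points, and $\Gamma$ is connected.
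\end{proof}

Closing up a chain by $\seg vg$ and $\seg gu$ gives the following.

\begin{corollary}\label{cor:ends}
A point guards $[u,v]$ if and only if it lies in $\core uv$ and sees $u$ and $v$.
\end{corollary}

By Lemma~\ref{lem:kernel}, a point left of all edges of $P$ guards $\partial P$. We look for one in $O(n\log n)$ time, and \emph{assume from now on that there is none}. Then $v<u+n$ whenever $\core uv\neq\emptyset$.

\mysubpara{Shortest paths.}
Let $S(a,b)$ be the shortest path in $P$ from $a$ to $b$. Its \emph{vertices} are its ends and the points where it turns. We use three standard facts; see~\cite{LeePreparata,GHLST}.
\begin{enumerate}[label=(S\arabic*),itemsep=1pt]
\item\label{S1} Shortest paths are unique, so two of them meet in a connected set. A polygonal path in $P$ is shortest if and only if each turn is at a reflex vertex of $P$ whose exterior angle lies inside the turn.
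\item\label{S2} Let $b$ see $a$ and $c$, where $a,b,c$ are not collinear. Then $S(a,c)$ is a convex path in the triangle $abc$ that turns the same way as $a,b,c$, and the region between it and $\seg ab\cup\seg bc$ lies in $P$. The part of $\seg bc$ that $a$ sees runs from $b$ to the line through the first edge of $S(a,c)$.
\item\label{S3} For $s<t<s+n$, the path $S(s,t)$ separates $P$ into a part on its right, bounded by $[s,t]$, and a part on its left, bounded by the opposite chain. (Either part may be empty or disconnected.) So it meets every path in $P$ between the two chains, turns right only on $(s,t)$, and turns left only on $(t,s+n)$.
\end{enumerate}

\begin{lemma}\label{lem:persist}
Let $[s,t]\subseteq[s',t']$ and $x\in[t',s'+n]$. If $x$ lies on $S(s,t)$, then it lies on $S(s',t')$.
\end{lemma}
\begin{proof}
By~\ref{S3}, $S(s',t')$ meets both halves $S(s,x)$ and $S(x,t)$ of $S(s,t)$. Now apply~\ref{S1}.
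\end{proof}

\section{Technical Overview}

\subsection{Upper bound}
We move two intervals $I$ and $J$ forward along $\partial P$, and at each position find the maximal chains that start in $I$ and end in $J$. These chains share one core $K$. If every guard sees such a chain under an angle less than $\pi$, then one of four extreme points of $K$ is a guard (Section~\ref{sec:classes}). Otherwise, each end of the chain either reaches the end of its interval or is stopped by a pivot. We subdivide $I$ and $J$ until each has only one possible pivot. Then constantly many points of $K$ handle the chains with at most one stopped end. The remaining chains have their guards on the boundary of one convex polygon, and each edge of this polygon gives a M\"obius piece of $\nex$ (Section~\ref{sec:walk}). Section~\ref{sec:algorithm} composes the pieces.

\subsection{Lower bound}
We inscribe a convex polygon in a parabola, with its vertices at integer abscissae. A tooth on its floor can be guarded only from one prescribed point of the parabola. The number of guards then reveals whether all the prescribed abscissae are integers (Section~\ref{sec:lower}).

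\section{A classification of guardable chains}\label{sec:classes}

\begin{definition}
A guard of $[u,v]$ is \emph{wide} if it is right of $\lin uv$, and \emph{narrow} otherwise. A guardable chain is \emph{wide} if it has a wide guard, and \emph{narrow} otherwise.
\end{definition}

Let $g\notin\{u,v\}$ guard $[u,v]$. As $t$ runs from $u$ to $v$, the ray from $g$ through $t$ rotates counter-clockwise. If the chain passes through $g$, we let the ray rotate through the exterior angle at $g$. Call the total rotation the \emph{viewing angle}. It is at most $2\pi$, because a generic ray is swept only when $t$ is the point where that ray first leaves $P$. Hence:

\begin{observation}\label{obs:angle}
The viewing angle lies in $(0,\pi)$ if and only if the guard is narrow.
\end{observation}

\mysubpara{Wide chains.}
Here a single half-plane certifies that an end of the chain is visible.

\begin{lemma}\label{lem:first}
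Suppose that the first edge of $S(u,v)$ is not contained in the chain $[u,v]$. Then every $g\in\core uv$ right of this edge sees $u$. The same holds for the last edge and $v$.
\end{lemma}
\begin{proof}
The first edge extends to a segment $\seg uz\subseteq P$ with $z\in(u,v]$. Indeed, by~\ref{S3} it either ends on $(u,v]$ or ends in a left turn. In the latter case its prolongation enters the part right of $S(u,v)$ and, by~\ref{S1}, can leave that part only through the chain. Apply Lemma~\ref{lem:kernel} to $[u,z]$ closed up by $\seg zu$. This curve does not lie on a line, by hypothesis.
\end{proof}

\begin{lemma}\label{lem:wide}
If $g$ is a wide guard of $[u,v]$, then $S(u,v)$ turns only left, and $g$ is right of all its edges.
\end{lemma}
\begin{proof}
If $u,g,v$ are collinear, then $S(u,v)=\seg uv$. Otherwise apply~\ref{S2}.
\end{proof}

\mysubpara{Narrow chains.}
These are guarded from an extreme point of the core. A point of a set is \emph{rightmost for $\lin st$} if it maximises the signed distance to the right of this line.

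\begin{lemma}\label{lem:narrow}
A narrow chain $[u,v]$ has a guard $g$ with the following property. If $[s,t]\subseteq[u,v]$ contains all segments of the chain that are collinear with $g$, then $g$ is the unique point of $\core uv$ that is rightmost for $\lin st$.
\end{lemma}
\begin{proof}
Let $g$ be a guard closest to $\lin uv$. Measure directions from $g$ counter-clockwise, with $u$ at angle $0$. By Observation~\ref{obs:angle}, the chain sweeps an interval $[0,\alpha]$ with $\alpha<\pi$. Apply Lemma~\ref{lem:kernel} to $[u,v]$ closed up through $g$: every point of the core in the triangle $ugv$ is a guard. So, by the choice of $g$, every direction in $[0,\alpha]$ leaves the core at once.

Only segments collinear with $g$ restrict these directions. Such a segment at angle $\theta$ permits the directions $[\theta-\pi,\theta]$ if it points towards $g$, and $[\theta,\theta+\pi]$ if it points away from $g$. As no direction in $[0,\alpha]$ is permitted by all of them, there are angles $\theta_1<\theta_2$ with a segment of the first kind at $\theta_1$ and one of the second kind at $\theta_2$. Together they confine the core to the directions $[\theta_1+\pi,\theta_2+\pi]$.

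Neither $s$ nor $t$ equals $g$, since otherwise a segment incident to $g$ would lie outside $[s,t]$. Their angles satisfy $0\le\theta_s\le\theta_1<\theta_2\le\theta_t<\pi$. Thus $g$ is strictly left of $\lin st$, and every direction in $[\theta_1+\pi,\theta_2+\pi]$ leads strictly away from this line.
\end{proof}

\section{Intermezzo: two data structures}

\begin{datastructure}[\cite{GH,Hershberger}]\label{ds:path}
After $O(n\log n)$ preprocessing, and with $O(n)$ space, one can decide in $O(\log n)$ time whether two points $a,b$ lie in $P$ and, if so, report the first edge of $S(a,b)$. In particular, one can test whether $a$ sees $b$.
\end{datastructure}

We store a convex polygon, possibly degenerate, as a balanced tree on its vertices. The following operations are standard~\cite{PS}. Finding an extreme point, a tangent, or the intersection with a line takes $O(\log n)$ time. The same holds for the intersection of the polygon with $O(1)$ half-planes given at query time, whose vertices can also be listed in $O(\log n)$ time each. Clipping the polygon by a half-plane, or taking its convex hull with a point, creates at most two vertices and takes $O(\log n)$ amortised time.

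\begin{datastructure}[cf.~\cite{CHP}]\label{ds:queue}
Let an initially empty queue of half-planes undergo $O(n)$ insertions and deletions. Their intersection $C$ with the box can be maintained as a convex polygon in $O(n\log n)$ total time and $O(n)$ space. Only $O(n)$ vertices of $C$ are ever created.
\end{datastructure}
\begin{proof}
We use the folklore simulation of a queue by two stacks. Each half-plane is \emph{old} or \emph{new}, and $C=A\cap B$, where $A$ and $B$ are the intersections of the box with the old and the new half-planes. An inserted half-plane is new, and it clips $B$ and $C$.

If a deletion finds no old half-plane, we \emph{rebuild}. We declare all half-planes old, reset $B$ to the box, and compute $A$ by clipping from the youngest half-plane to the oldest. For each half-plane $h$ we save the closed piece $D_h$ that it cuts off, divided into (possibly degenerate) triangles. Each half-plane takes part in one rebuild, so there are $O(n)$ triangles overall.

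Deleting the oldest half-plane $h$ enlarges $C$ by $D_h\cap B$. So, for each triangle $T$ of $D_h$, we add the vertices of $T\cap B$ to $C$. At most six of them lie on $\partial T$, and the others are vertices of $B$ interior to $T$. The triangles of one rebuild have disjoint interiors, so each of the $O(n)$ vertices ever created in $B$ occurs in this way at most once.
\end{proof}

\begin{lemma}\label{lem:test}
Given $\core uv$ as the intersection of $C$ with $O(1)$ half-planes, we can find a guard of $[u,v]$, or report that there is none, in $O(\log n)$ time.
\end{lemma}
\begin{proof}
If the core is not empty, test three points by Corollary~\ref{cor:ends}. The first is $u$, which succeeds if the chain is straight. The second is any point of the core right of the first and last edge of $S(u,v)$. It succeeds for all other wide chains, by Lemmas~\ref{lem:first} and~\ref{lem:wide}, because left turns lie off the chain. The third is a point of the core that is rightmost for $\lin uv$. It succeeds for narrow chains, by Lemma~\ref{lem:narrow}.
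\end{proof}

\section{Computing all maximal chains}\label{sec:walk}

There may be infinitely many maximal chains, so we output them in two forms. We \emph{record} single guardable chains, each with a guard. We also output \emph{tracks}. A track is an open interval $U$ with a M\"obius function $\varphi(u)=(au+b)/(cu+d)$, possibly constant, and a constant-size formula that gives a guard of $[u,\varphi(u)]$ for every $u\in U$. A chain is \emph{found} if it is recorded or equals $[u,\varphi(u)]$ for some track.

\subsection{The walk}

We keep two subdivisions of $\mathbb{R}$, one for the starts of chains and one for their ends. Initially both are subdivided at the integers. A \emph{cell} consists of an interval $I=[p,p']$ of the first and an interval $J=[q',q]$ of the second. It \emph{contains} the chains $[u,v]$ with $p\le u<p'$ and $q'<v\le q$. Let $[i-1,i]\supseteq I$ and $[j,j+1]\supseteq J$ be edges of $P$, and write
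\[K=\core{i-1}{j+1},\qquad \Pi=S(p,q).\]
Every chain in the cell has core $K$. We keep the left half-planes of the edges of $[i,j]$ in Data Structure~\ref{ds:queue}, so $K$ and $\core{p'}{q}$ are available for queries. Starting from $I=[0,1]$ and $J=[1,2]$, we repeat the following steps until $p=n$, skipping the first two if $K=\emptyset$.

\begin{enumerate}[itemsep=2pt]
\item \textbf{Cut.} Apply the following rule and its mirror image as long as possible. \emph{Let $p,x,x^+$ be the first three vertices of $\Pi$. If $x$ and $x^+$ are vertices of $P$ on $[q,p+n]$, and their line crosses $(p,p')$ at a point $c$ that $x$ sees, then add $c$ to the first subdivision and set $p'\gets c$.} The mirror rule adds a point $c\in(q',q)$ to the second subdivision and sets $q\gets c$. Cuts are permanent.
\item \textbf{Process.} Find all maximal chains in the cell, as described in Section~\ref{sec:process}.
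\item \textbf{Advance.} Test $[p',q]$ by Lemma~\ref{lem:test}. If it is guardable, record it and replace $J$ by the next interval. Otherwise replace $I$ by the next interval.
\end{enumerate}

If $i=j$, then the vertex $i$ guards $[p',q]$. Hence $i\le j$ throughout. Also $q\le2n$, since $J$ advances only if $q<p'+n$. So the walk visits $O(n)$ pairs $(i,j)$.

\begin{lemma}\label{lem:walk}
The walk finds every maximal chain $[u,v]$ with $0\le u<n$.
\end{lemma}
\begin{proof}
We show that every such chain not yet found has $u\ge p$ and $v>q'$. This holds initially, and cuts change neither $p$ nor $q'$. After Step~2, the chain also has $u\ge p'$ or $v>q$. If $[p',q]$ is guardable, then no other chain with $u\ge p'$ and $v\le q$ is maximal, so $v>q$. If it is not guardable, then neither is any chain with $u<p'$ and $v>q$, so $u\ge p'$.
\end{proof}

\begin{lemma}\label{lem:cuts}
The walk makes $O(n)$ cuts, and hence visits $O(n)$ cells.
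\end{lemma}
\begin{proof}
Each cut is caused by an edge $\seg ab$ of $\Pi$, where $a<b$ are vertices of $P$ in $[j+1,i-1+n]$. It is made at an end of the maximal segment in $P$ that contains $\seg ab$. Each point of $\partial P$ is cut $O(1)$ times, so it suffices to count these maximal segments.

By Helly's theorem we can fix three edges of $P$ whose left half-planes have no common point. Since $K\ne\emptyset$, one of them lies outside $[i-1,j+1]$. Let $w\in[j+1,i-1+n]$ be its first vertex.

If $w\le a$, then $a$ and $b$ lie on $S(p,w)$ by Lemma~\ref{lem:persist}. If $w\ge b$, they lie on $S(w-n,q)$ for the same reason. Either way, $\seg ab$ is part of the first edge of a shortest path from a vertex of $P$ to $w$. There are at most $3n$ such edges.

If $a<w<b$, then Lemma~\ref{lem:persist} places $\seg ab$ on an edge of $S(i-1,j+1)$. This path is simple, so by~\ref{S3} it visits points of the opposite chain in decreasing order. Thus at most one of its edges contains points on both sides of $w$. This gives one further segment for each pair $(i,j)$.
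\end{proof}

\subsection{Pivots}

Fix a cell with $K\ne\emptyset$ in which no cut applies. If the second vertex $x$ of $\Pi$ lies on $[q,p+n)$ and strictly left of $I$, we call it the \emph{pivot} of $I$. In that case define (see Figure~\ref{fig:cell})
\begin{align*}
I_x&=\{u\in I : x\text{ lies on the first edge of }S(u,q)\},\\
Z_x&=\{x+\lambda(x-u) : u\in I_x,\ \lambda\ge0\}.
\end{align*}
The set $I_x$ consists of the points of $I$ that see $x$ and, if $x\ne q$, are left of the second edge of~$\Pi$. These conditions are necessary, as $S(u,q)$ cannot turn right at $x$. They are sufficient by~\ref{S1}, as the exterior angle at $x$ stays inside the turn while the start of the path slides from $p$ to $u$. So $I_x$ is an initial segment of $I$, and by~\ref{S2} we can compute it, and the convex cone $Z_x$, in $O(\log n)$ time.

For $g\in Z_x$ let $u_g\in I_x$ be its projection through $x$, with $u_x=p$. Suppose that $x\ne q$ or $u_g\ne p'$. Then the first edge of $S(u_g,q)$ is not contained in $[u_g,q]$, so Lemma~\ref{lem:first} gives
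\begin{equation}\label{eq:sees}
g\in K\cap Z_x\quad\Longrightarrow\quad g\text{ sees }u_g.
\end{equation}
The pivot $y$ of $J$, the cone $Z_y$ and the projection $v_g\in J$ are the mirror images of these notions.

\begin{figure}[t]
\centering
\begin{tikzpicture}[scale=1.45]
\fill[blue,opacity=0.12] (1,1)--(-0.7,2.36)--(-2,1.6)--cycle;
\fill[red,opacity=0.12] (-1,1)--(0.7,2.36)--(2,1.6)--cycle;
\fill[green!45] (0,1.2)--(0.6,1.32)--(0.375,1.5)--(-0.375,1.5)--(-0.6,1.32)--cycle;
\fill[gray!30] (-0.8,-0.6)--(-1,1)--(0,0.5)--(1,1)--(0.8,-0.6)--cycle;
\draw (-0.8,-0.6)--(-1,1)--(0,0.5)--(1,1)--(0.8,-0.6);
\draw[very thick] (3,-0.6) node[right]{$p$}--(3,0.6) node[right]{$p'$};
\draw[very thick] (-3,-0.6) node[left]{$q$}--(-3,0.6) node[left]{$q'$};
\draw[dashed] (3,-0.6)--(1,1)--(-1,1)--(-3,-0.6);
\draw (3,0) node[right]{$u_g$}--(0,1.5)--(-3,0) node[left]{$v_g$};
\draw[very thick] (-0.375,1.5)--(0.375,1.5);
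\fill (0,1.5) circle (1.2pt) node[above]{$g$};
\fill (1,1) circle (1.2pt) node[above right]{$x$};
\fill (-1,1) circle (1.2pt) node[above left]{$y$};
\node at (0,1.33) {\scriptsize $R$};
\node at (-0.95,1.8) {$Z_x$};
\node at (0.95,1.8) {$Z_y$};
\node at (2,-0.1) {$\Pi$};
\end{tikzpicture}
\caption{A cell with two pivots, drawn schematically. The grey region is outside $P$. As $g$ slides along the bold edge of $R=K\cap Z_x\cap Z_y$, the chain $[u_g,v_g]$ traces a track.}
\label{fig:cell}
\end{figure}

\begin{lemma}\label{lem:pivot}
Let $g$ be a wide guard of a maximal chain $[u,v]$ in the cell, with $u\ne p$. Then $I$ has a pivot $x$, which is interior to $\seg ug$, and $u\in I_x$. In particular, $g\in Z_x$ and $u_g=u$.
\end{lemma}
\begin{proof}
By maximality and Corollary~\ref{cor:ends}, $g$ sees no point of $[p,u)$. So $g$ is strictly left of $I$. By~\ref{S2}, $S(p,g)$ turns left, and its last turn is at a vertex $r$ of $P$ interior to $\seg ug$. The exterior angle at $r$ lies inside this turn, so $g$ is strictly right of the edge of $P$ that leaves $r$. As $g\in K$, it follows that $r\in[q,p+n)$.

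Maximality also gives $g\ne v$. The viewing angle of $g$ is positive, and hence at least $\pi$ by Observation~\ref{obs:angle}. So $\seg ug$ extends to a segment $\seg uz\subseteq P$ with $z\in(u,v]$. By Lemma~\ref{lem:persist}, $r$ lies on both $S(u,q)$ and $\Pi$. Thus $\Pi$ follows $S(p,g)$ up to $r$, where it arrives from strictly left of $\lin uz$. It cannot continue straight on: it would enter the part of $P$ right of $\seg uz$, and would have to meet this segment again to reach $q$, contrary to~\ref{S1}. Hence $r$ is a vertex of $\Pi$.

Suppose that $r$ is not the second vertex. Then the second and third vertices $x,x^+$ of $\Pi$ are turns of $S(p,g)$. Each is a left turn of $\Pi$ or equals $r$, so both lie on $[q,p+n]$. By~\ref{S2}, their line crosses $(p,u]$ at a point that $x$ sees. So a cut applies, a contradiction. Therefore $r$ is the pivot.
\end{proof}

\subsection{Processing a cell}\label{sec:process}

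To \emph{try} a point $g\in K$, we check whether it sees $p'$ and $q'$. If so, we record the chain from the first point of $I$ that $g$ sees to the last point of $J$ that $g$ sees. This takes $O(\log n)$ time by~\ref{S2}, and $g$ guards the chain by Corollary~\ref{cor:ends}. Trying any guard of a maximal chain in the cell records that chain. We process the cell as follows, ignoring objects that do not exist.

\begin{enumerate}[label=(\alph*),itemsep=2pt]
\item\label{a} For $s\in\{p,p'\}$ and $t\in\{q',q\}$ with $s<t$, try a point of $K$ that is rightmost for $\lin st$.
\item\label{b} Test $[p,q]$ by Lemma~\ref{lem:test}, and record it if it is guardable.
\item\label{c} Take $K\cap Z_x$ and, if $x\ne q$, keep only the part right of the last edge of $\Pi$. Try a point $g$ of this set with smallest $u_g$, found by a tangent query from $x$. Do the mirror image for $y$.
\item\label{d} If both pivots exist and $\Pi$ is not a segment, try all vertices of $R=K\cap Z_x\cap Z_y$. Call an edge of $R$ \emph{far} if each of its points is the last point of $R$ on a ray from $x$. For each far edge, output the track $u_g\mapsto v_g$, where $g$ ranges over the interior of the edge.
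\end{enumerate}

In~\ref{d}, every $g\in R$ guards $[u_g,v_g]$, by~\eqref{eq:sees}, its mirror image and Corollary~\ref{cor:ends}. The map $u_g\mapsto g\mapsto v_g$ is a composition of two central projections between lines, so it is a M\"obius function. Thus~\ref{d} does output tracks, and those of one cell have disjoint domains.

\begin{lemma}\label{lem:cell}
Steps \ref{a}--\ref{d} find every maximal chain $[u,v]$ in the cell.
\end{lemma}
\begin{proof}
Suppose that the chain is narrow, and take $g$ from Lemma~\ref{lem:narrow}. If $u=p$, put $s=p$. Otherwise $g$ does not see $p$, so it is not collinear with $I$, and we put $s=p'$. Choose $t$ symmetrically. Then Lemma~\ref{lem:narrow} applies to $[s,t]$, so~\ref{a} tries $g$. From now on, let $g$ be a wide guard.

\textbf{Case 1: $u=p$ and $v=q$.} Step~\ref{b} records the chain.

\textbf{Case 2: $u\ne p$ and $v=q$, or the mirror image.} By Lemma~\ref{lem:pivot}, $g\in Z_x$, and both $\Pi$ and $S(u,q)$ end with $S(x,q)$. If $x\ne q$, Lemma~\ref{lem:wide} therefore shows that $g$ is right of the last edge of $\Pi$, and that this edge starts at $x$ or at a left turn, hence off $[p,q]$. So~\ref{c} tries a point $h$ with $u_h\le u$. It sees $u_h$ by~\eqref{eq:sees}. It also sees $q$: by Lemma~\ref{lem:first} if $x\ne q$, and because $q\in\seg{h}{u_h}$ if $x=q$. Thus $h$ guards $[u,q]$.

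\textbf{Case 3: $u\ne p$ and $v\ne q$.} Choose $g$ to be a wide guard farthest from $u$. By Lemma~\ref{lem:pivot} and its mirror image, $g\in R$, $u_g=u$ and $v_g=v$. As $g$ sees $x$ but not $q$, the path $\Pi$ is not a segment. Suppose that some $h\in R$ lies beyond $g$ on the ray from $x$. Then $h$ sees $u$ by~\eqref{eq:sees}. As $u,g,v$ do not make a right turn, $h$ is right of $\lin gv$, which supports the last edge of $S(p,v)$. So $h$ sees $v$ by Lemma~\ref{lem:first}, and is a wide guard farther from $u$, a contradiction. Hence $g$ is a vertex of $R$ or is interior to a far edge, and~\ref{d} finds the chain.
\end{proof}

\begin{lemma}\label{lem:size}
The polygons $R$ of all cells have $O(n)$ vertices in total.
\end{lemma}
\begin{proof}
All but $O(1)$ vertices of $R$ are vertices of the stored polygon $C$ that are interior to both $Z_x$ and $Z_y$. Such a vertex $g$ guards $[u_g,v_g]$, so it sees $p'$. It does not see $p$, since otherwise the triangle $gpp'$ would lie in $P$ and have the boundary point $x$ in its interior. Likewise, it does not see $q$.

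Suppose that, between its creation and its removal, $g$ has this role in two cells, and guards $[u_1,v_1]$ in the earlier and $[u_2,v_2]$ in the later one. As $g$ stays in $C$ in between, it lies in $\core{u_1}{v_2}$, so it guards $[u_1,v_2]$ by Corollary~\ref{cor:ends}. But the walk has advanced, so this chain contains the point $q$ of the earlier cell or the point $p$ of the later one, a contradiction. Thus each of the $O(n)$ vertices of Data Structure~\ref{ds:queue} is counted at most once.
\end{proof}

\subsection{Assembling the function}

\begin{theorem}\label{thm:next}
On $[0,n)$, the function $\nex$ is piecewise M\"obius with $O(n)$ breakpoints. Its pieces, each with a formula for a guard, can be computed in $O(n\log n)$ time and $O(n)$ space.
\end{theorem}
\begin{proof}
By Lemmas~\ref{lem:cuts} and~\ref{lem:size}, the walk runs within these bounds and outputs $O(n)$ chains and tracks. Add a copy of each recorded chain shifted by $-n$. Let $\sigma(u)$ be the largest end of a recorded chain that starts at or before $u$, and let $\tau(u)$ be the largest value of a track at $u$, with $\max\emptyset=-\infty$.

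The function $\sigma$ is a step function with $O(n)$ steps. If the domains of two tracks overlap, then they come from different cells, and $J$ has advanced in between. So $\tau(u)$ is the value of the \emph{latest} track defined at $u$, and $\tau$ has breakpoints only at the ends of domains. One sweep therefore computes $\max(\sigma,\tau)$, which has $O(n)$ breakpoints.

Clearly $\max(\sigma,\tau)\le\nex$. Conversely, $[u,\nex(u)]$ lies in a maximal chain $[u',\nex(u)]$, which is found, up to a shift by $n$, by Lemmas~\ref{lem:walk} and~\ref{lem:cell}. If it is recorded, or if $u'=u$, we are done. Otherwise $u'<u$ and the chain lies on a track $\varphi$. By maximality, $\varphi(t)<\varphi(u')$ for $t<u'$, so the M\"obius function $\varphi$ is increasing. Then $\varphi(t)>\nex(u)$ for some $t\in(u',u)$, which is impossible.
\end{proof}

\section{\boldmath An $O(n\log n)$-time algorithm}\label{sec:algorithm}

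\begin{theorem}\label{thm:upper}
An optimal solution to the \contArt problem can be computed on a \realRAM in $O(n\log n)$ time and $O(n)$ space.
\end{theorem}
\begin{proof}
Compute $\nex$ by Theorem~\ref{thm:next}. Put $t_0=0$ and $t_{\ell+1}=\nex(t_\ell)$, and stop at the first $m$ with $t_m\ge n$. This gives a cover by $m\le n$ chains.

Trim an optimal cover to a partition into $k$ chains, and let $t\in(0,n]$ be the first endpoint after $0$. Then $t\le t_1$. By monotonicity, $\nex^k(t)\ge t+n$, so $t_{k+1}\ge n$ and $m\le k+1$. Let $F=\nex^{m-1}$. If $k=m-1$, we have just seen that
\begin{equation}\label{eq:wrap}
F(t)\ge t+n\qquad\text{for some }t\in[t_0,t_1].
\end{equation}
Conversely, iterating $\nex$ from any such $t$ gives $m-1$ chains, with guards, that cover $\partial P$. If there is no such $t$, the first cover is optimal. It remains to solve~\eqref{eq:wrap}.

On $[t_0,t_1]$, the function $F$ is the composition of the restrictions $\nex\colon[t_\ell,t_{\ell+1}]\to[t_{\ell+1},t_{\ell+2}]$ for $0\le\ell\le m-2$. These have $O(n)$ breakpoints in total. When two non-decreasing piecewise M\"obius functions are composed, each breakpoint of the outer function splits at most one piece of the inner one. So the numbers of breakpoints at most add, and a merge computes the composition in linear time. We compose neighbouring functions in pairs for $\lceil\log_2 m\rceil$ rounds. Each round takes $O(n)$ time and space, and the result is $F$.

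Between consecutive breakpoints, clearing the denominator turns~\eqref{eq:wrap} into $Q(t)\ge0$ for a polynomial $Q$ of degree at most two. If this holds anywhere on the piece, it holds at a stationary point of $Q$ or at an end of the piece. In the latter case that end satisfies~\eqref{eq:wrap}, because $F$ is non-decreasing and right-continuous. So it suffices to test $O(n)$ points.
\end{proof}

\section{Lower bound}\label{sec:lower}

On inputs of a fixed size, a \realRAM algorithm unfolds into an algebraic computation tree. Ben-Or~\cite{BenOr} proved that any such tree that decides membership in a subset of $\mathbb{R}^N$ with $M$ connected components has depth $\Omega(\log M)-O(N)$. Hence deciding whether $b\in\{0,1,\dots,N\}^N$ takes $\Omega(N\log N)$ time.

\begin{theorem}\label{thm:lower}
On a \realRAM, it takes $\Omega(n\log n)$ time in the worst case to decide, for a simple polygon with at most $n$ vertices and an integer $k$, whether $k$ guardable chains cover the boundary.
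\end{theorem}

\begin{figure}[t]
\centering
\begin{tikzpicture}[scale=0.95]
\fill[gray!30] (-1,-0.3)--(-1,0)--(0,0)--(1,1)--(2,1)--(1,0)--(4,0)--(3,1)--(4,1)--(5,0)--(6,0)--(6.08,1)--(6.92,1)--(7,0)--(8,0)--(9,1)--(10,1)--(9,0)--(11,0)--(11,-0.3)--cycle;
\draw (-1,0)--(0,0)--(1,1)--(2,1)--(1,0)--(4,0)--(3,1);
\draw[very thick] (3,1)--(4,1)--(5,0)--(6,0)--(6.08,1)--(6.92,1)--(7,0)--(8,0)--(9,1)--(10,1);
\draw (10,1)--(9,0)--(11,0);
\draw[dashed,->] (6.08,1)--(6.16,2);
\draw[dashed,->] (6.92,1)--(6.84,2);
\node at (6.5,2.3) {to $c_j$};
\fill (2.5,0.45) circle (2pt);
\node at (0,-0.6) {$8j$};
\node at (8,-0.6) {$8j+8$};
\end{tikzpicture}
\caption{One period of the floor. If $c_j$ lies in the polygon, it guards the bold chain.}
\label{fig:lower}
\end{figure}

\begin{proof}
Given $b=(b_0,\dots,b_{N-1})$, first check that $b\in[0,N]^N$. Let $L=10N$, and let $H$ be the convex hull of the points $(t,L^2-t^2)$ for integers $|t|\le L$. The point $c_j=(b_j,L^2-b_j^2)$ lies in $H$ if and only if $b_j$ is an integer. For each $j$, cut three obstacles of height $1$ out of $H$, each standing on its bottom edge (Figure~\ref{fig:lower}):
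\begin{itemize}[noitemsep]
\item the parallelogram with base $[8j,8j+1]$ and top $[8j+1,8j+2]$;
\item the parallelogram with base $[8j+4,8j+5]$ and top $[8j+3,8j+4]$;
\item a \emph{tooth}, the part up to height $1$ of the triangle with base $[8j+6,8j+7]$ and apex $c_j$.
\end{itemize}
A line from $c_j$ to a point of $H$ of height at most $1$ moves horizontally by at most $11N/(99N^2-1)<1/8$ per unit of height. In particular, the obstacles are disjoint. So in $O(N)$ time we obtain a simple polygon with $32N+1$ vertices. We claim that $2N$ guardable chains cover its boundary if and only if all $b_j$ are integers. By Ben-Or's bound, this proves the theorem.

Suppose that all $b_j$ are integers. The gap between the two parallelograms of index $j$ is convex, so one guard sees the chain from $(8j+2,1)$ to $(8j+3,1)$. The point $c_j$ guards the chain from there to the next gap: its lines of sight are steeper than the sides of the parallelograms, and the tooth casts no shadow from it. For $j=N-1$ this chain runs over the top of $H$ and back to $(2,1)$, and $c_j$ sees this part too because $H$ is convex. So $2N$ chains suffice.

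Conversely, trim a cover to a partition. If no endpoint of the partition lies on the top of some obstacle, then one chain overlaps both sides of that obstacle, and its guard is left of both. For a parallelogram there is no such point. For the tooth of index $j$, these points form the cone at $c_j$ opposite to the triangle. Apart from $c_j$, this cone is strictly above the parabola, so it misses $H$ unless $b_j$ is an integer. Hence, if some $b_j$ is not an integer, the partition has at least $2N+1$ endpoints, and as many chains.
\end{proof}

\section{Conclusion}

Theorems~\ref{thm:upper} and~\ref{thm:lower} show that the \contArt problem has complexity $\Theta(n\log n)$ in the \realRAM. Our proof does not address the two directions raised in~\cite{Source}. For polygons with holes, both Lemma~\ref{lem:kernel} and the uniqueness of shortest paths fail. In models that charge for bit length, the coefficients of the composed function $F$ can no longer be handled at unit cost.

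\end{document}
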